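\documentclass[aps,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{Lower bounds on the fall-apart widths of polyquark hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive lower bounds on fall-apart amplitudes which hold for the exact few-quark ground state in a given colour-spin configuration. Neither clustering nor a trial wave function is assumed. For forces of Cornell type, the tetraquark wave function is shown to be a positive superposition of correlated Gaussians. It follows that, at given length and thickness of the tetraquark, a single Gaussian gives the smallest possible amplitude. This bound is sharp: at fixed thickness the rate cannot fall faster than the inverse cube of the length. For arbitrary attractive forces and any number of quarks, the Gaussian rate computed from second moments remains a lower bound up to an explicit factor, $1/23$ for tetraquarks and $1/130$ for pentaquarks. Such forces never produce a barrier between two diquarks. As an application we reconsider the diquark picture of the $X(3872)$.
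\end{abstract}
\maketitle

\section{Introduction}
By a fall-apart decay we mean a decay in which the constituents of a polyquark hadron regroup into two hadrons without the creation of a new pair. Melikhov and Stech \cite{ms} reduced the amplitude of such a decay to an overlap integral. They evaluated it for two product wave functions, a Gaussian diquark-antidiquark state and a zero-range molecule, and concluded that a narrow polyquark must be large. For a diquark $X(3872)$ they found a size of at least $2.5$ fm. A similar conclusion had been reached for the pentaquark \cite{mss}.

It has remained open whether this conclusion belongs to the dynamics or to the trial functions. A quark and an antiquark have to meet for the decay to occur, and a correlated four-body state might avoid this without being large. Following Selem and Wilczek \cite{sw}, Maiani, Polosa and Riquer \cite{mpr} postulated a barrier between the diquarks which suppresses the decays exponentially. Grinstein, Maiani and Polosa \cite{gmp} applied an overlap integral of the same type to radiative decays, again with product wave functions. Recent calculations of fall-apart widths use numerical few-body solutions for particular potentials \cite{num}, and such solutions do not in general support the diquark approximation \cite{rvv}. Rigorous inequalities for radii and for the wave function at the origin exist for two-body problems \cite{gm,brau,wang}. We know of no corresponding bound for a fall-apart amplitude.

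In this article we prove such bounds for the full few-body problem. The main one is Eq.~(\ref{main}). It covers all tetraquark Hamiltonians with forces of Cornell type, nonrelativistic or semirelativistic, and the Gaussian wave function of \cite{ms} is a case of equality. The second, Eq.~(\ref{general}), covers all attractive forces and any number of quarks. We keep two assumptions of \cite{ms}: the colour-spin configuration is fixed, and the amplitude is an overlap integral.

Several of our tools come from other fields. Carrying a convexity property through the Trotter formula to the ground state is the method of Brascamp and Lieb \cite{bl}. Superpositions of symmetric convex sets go back to Sherman \cite{sherman} and have recently been used for path measures \cite{bss}. The representation of an attractive interaction by a mixture of Gaussians is known from the polaron problem \cite{polaron}.

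\section{The Quark Forces and the Polyquark Wave Function}
\subsection{The Hamiltonian for constituent quarks}
Consider $N$ constituents in their rest frame, with $n=N-1$ relative coordinates $z=(\vec z_1,\dots,\vec z_n)$ and the Hamiltonian
\begin{equation}
H=T+\sum_a V_a(z),\qquad T=\sum_i\frac{\vec p_i^{\;2}}{2m_i}\quad\mbox{or}\quad T=\sum_i\sqrt{\vec p_i^{\;2}+m_i^2}.
\end{equation}
The masses are arbitrary and the sum over $a$ is finite. A \emph{relative vector} is any nonzero linear combination $\vec u$ of the $\vec z_i$, for instance the separation of two quarks or of two diquarks. We distinguish two classes of forces.

\textbf{Attractive forces}: each $V_a$ is even and rotation invariant, does not take the value $+\infty$, and has convex sets $\{V_a<c\}$. Examples are $v(|\vec u|)$ with any nondecreasing $v$, and the minimal length of a string network of fixed topology.

\textbf{Forces of Cornell type}: each $V_a$ has the form $v(|\vec u|)$, with
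\begin{equation}
\label{cornell}
\frac{v'(\rho)}{\rho}=\int_{[0,\infty)} e^{-s\rho^2}\,d\tau(s),\qquad d\tau\ge0 .
\end{equation}
This subclass contains $\rho^\nu$ for $0<\nu\le2$, $\ln\rho$, $-1/\rho$, $-e^{-m\rho}/\rho$, $-e^{-m\rho^2}$, and their positive combinations.

In the colour state $\bar 3\otimes 3$ of a tetraquark, colour exchange gives the quark pair and the antiquark pair $1/2$ of the meson potential. Each of the four quark-antiquark pairs gets $1/4$ of it. The four-body problem with the potential $\sigma\rho-\alpha/\rho$ is therefore of Cornell type. So is a molecule of two Cornell mesons bound by an attractive Yukawa force. Spin forces are allowed as long as the total potential stays in the class considered.

We assume that the sum of the negative parts of the $V_a$ is form-bounded by $T$ with relative bound below one, and that the bottom of the spectrum is a simple eigenvalue. Its normalized eigenfunction is $\Psi\ge0$. The final hadrons are ground states of Hamiltonians of the same class. All averages which appear below are assumed to be finite.

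\subsection{The structure of the ground state}
We write $e_K(z)=\exp(-\frac12\sum_{ij}K_{ij}\vec z_i\cdot\vec z_j)$, and denote by ${\cal N}_C\propto e_{C^{-1}}$ the normalized Gaussian density with covariance matrix $C$ for each Cartesian component. Two facts are proved in Appendix A.

\emph{For attractive forces, $\Psi$ is an $L^2$ limit of positive combinations of even log-concave functions.}

\emph{For forces of Cornell type and $N\le4$, there is a positive measure $\mu$ on the positive semidefinite matrices such that}
\begin{equation}
\label{rep}
\Psi(z)=\int d\mu(K)\,e_K(z).
\end{equation}
Correlated Gaussians are a standard variational basis \cite{vs}. The content of (\ref{rep}) is that the exact solution needs no negative coefficients.

Square (\ref{rep}). Since the norm is finite, $K+K'$ is invertible for almost all pairs. With $C=(K+K')^{-1}$ we get
\begin{equation}
\label{mix}
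\Psi^2(z)={\sf E}\,{\cal N}_C(z),
\end{equation}
where ${\sf E}$ is the average over a probability distribution of matrices $C>0$.

A first consequence concerns the probability density $\rho_u$ of a relative vector. Products and marginals of even log-concave functions are even and log-concave \cite{bl}. Such functions do not increase along rays from the origin. This property survives positive combinations and $L^1$ limits, and $\rho_u$ is rotation invariant. Therefore, \emph{for attractive forces every $\rho_u$ is a nonincreasing function of $|\vec u|$.}

For forces of Cornell type and $N\le4$, let $C_u$ be the variance of a component of $\vec u$ in ${\cal N}_C$. Equation (\ref{mix}) and Jensen's inequality give the sharp bound
\begin{equation}
\label{contact}
\rho_u(0)={\sf E}\,(2\pi C_u)^{-3/2}\ge\left(\frac{3}{2\pi\langle \vec u^{\,2}\rangle}\right)^{3/2}.
\end{equation}
In particular, the density of the diquark-antidiquark separation is largest at zero. The barrier of \cite{sw,mpr} cannot be generated by attractive forces within a fixed colour-spin configuration. It requires a true repulsion or a mixing of configurations.

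\section{The Emission of a Meson and the Size of the Tetraquark}
\subsection{Fall-apart amplitude for tetraquarks}
Let $\vec r$ be the separation of the quark and antiquark which form the emitted meson, and $\vec x$ the separation of the two spectators. Let $\vec y$ join the centres of mass of the two pairs. If $\varphi$ is the wave function of the meson formed by the spectators, the amplitude at recoil momentum $\vec q$ is proportional to
\begin{equation}
\label{I}
I(\vec q)=\int d\vec x\,d\vec y\,d\vec r\;e^{-i\vec q\cdot\vec y}\,\varphi(\vec x)\,\chi(\vec r)\,\Psi(\vec x,\vec y,\vec r).
\end{equation}
In \cite{ms} the pair is annihilated by a local current, so that $\chi=\delta^3(\vec r)$. The form factor of that paper is $|g|=\kappa I$, with a colour-spin factor $\kappa$, and the width is a kinematical factor times $g^2$. We define this \emph{contact amplitude} by taking $\chi={\cal N}_\epsilon$ and $\epsilon\to0$. At $\vec q=0$ the limit exists in $[0,\infty]$, see Appendix B. We also treat the \emph{two-meson overlap}, in which $\chi$ is the normalized wave function of the emitted meson.

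The natural measures of size turn out to be geometric means. For a vector $u$ with $k$ components we set
\begin{equation}
\label{L}
L[u]^2=\frac{\exp\langle\ln u^2\rangle}{b_k},\qquad b_1=\tfrac12e^{-\gamma_E},\quad b_2=2e^{-\gamma_E},\quad b_3=\tfrac12e^{2-\gamma_E},
\end{equation}
where $\gamma_E$ is Euler's constant. The constants $b_k$ are chosen such that, for a centred isotropic Gaussian, $L^2$ is the variance of one component.

Let $\vec x\,'$ and $\vec r\,'$ be distributed with the densities $\varphi^2$ and $\chi^2$, independently of each other and of $(\vec x,\vec y,\vec r)$. For the contact amplitude put $\vec r\,'=0$. We need the following lengths:
\begin{center}
\begin{tabular}{lll}
\hline
 & vector & $k$\\
\hline
$L_r$ & $\vec r$ & 3\\
$L_x$ & $x_\perp$, the part of $\vec x$ orthogonal to $\vec r$ & 2\\
$L_y$ & $y_\perp$, the part of $\vec y$ orthogonal to $\vec x$ and $\vec r$ & 1\\
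$L_\varphi,\ L_\chi,\ L_t$\quad & $\vec x\,'$,\ \ $\vec r\,'$,\ \ $\vec r-\vec r\,'$ & 3\\
$L_s$ & the part of $\vec x-\vec x\,'$ orthogonal to $\vec r-\vec r\,'$\quad & 2\\
\hline
\end{tabular}
\end{center}
These are ordinary expectation values, defined for any state. For two well separated diquarks, $L_r$ measures the length of the tetraquark. The lengths $L_x$ and $L_y$ measure its thickness and are set by the size of the diquarks.

\subsection{The sharp lower bound}
\emph{For all forces of Cornell type the contact amplitude satisfies}
\begin{equation}
\label{main}
I(0)\ \ge\ 8\left(\frac{\Lambda}{L_r}\right)^{3/2},\qquad \Lambda=\frac{L_xL_yL_\varphi}{L_s^2},
\end{equation}
\emph{and the two-meson overlap satisfies}
\begin{equation}
\label{main2}
I(0)\ \ge\ 8\,(8\pi)^{3/4}\left(\frac{L_rL_xL_yL_\varphi L_\chi}{L_t^2L_s^2}\right)^{3/2}.
\end{equation}
\emph{Both are equalities for Gaussian wave functions.}

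To prove this, apply (\ref{mix}) also to the final mesons: $\varphi^2={\sf E}\,{\cal N}_c$ and $\chi^2={\sf E}\,{\cal N}_{c'}$, with $C,c,c'$ independent. The square root is concave, so pointwise
\begin{equation}
\Psi\ge{\sf E}\sqrt{{\cal N}_C},\qquad \varphi\ge{\sf E}\sqrt{{\cal N}_c},\qquad \chi\ge{\sf E}\sqrt{{\cal N}_{c'}} .
\end{equation}
At $\vec q=0$ the integrand of (\ref{I}) is nonnegative. Hence
\begin{equation}
\label{jensen}
I(0)\ge{\sf E}\,I_G\ge\exp\,{\sf E}\ln I_G ,
\end{equation}
where $I_G$ is the amplitude for the Gaussian wave functions $\sqrt{{\cal N}_C}$, $\sqrt{{\cal N}_c}$, $\sqrt{{\cal N}_{c'}}$. For the contact amplitude only the first two occur, and the limit $\epsilon\to0$ is taken with Fatou's lemma.

Next we compute $I_G$. Completing squares gives
\begin{equation}
\label{chol}
{\cal N}_C={\cal N}_{C_r}(\vec r)\;{\cal N}_{C_x}(\vec x-\beta\vec r)\;{\cal N}_{C_y}(\vec y-\beta'\vec x-\beta''\vec r),
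\end{equation}
with scalar variances $C_r,C_x,C_y$ and real coefficients $\beta,\beta',\beta''$. We use the integrals
\begin{equation}
\int d\vec y\,\sqrt{{\cal N}_{C_y}}=(8\pi C_y)^{3/4},\qquad
\int\sqrt{{\cal N}_A{\cal N}_B}=\left(\frac{2^l\sqrt{\det A\det B}}{\det(A+B)}\right)^{3/2},
\end{equation}
the second one for $l\times l$ matrices. For the contact amplitude we set $\vec r=0$ in (\ref{chol}) and take $l=1$:
\begin{equation}
\label{IG1}
I_G=8\left(\frac{C_xC_y\,c}{C_r\,C_s^2}\right)^{3/4},\qquad C_s=C_x+c .
\end{equation}
For the two-meson overlap we take $l=2$, with $A$ the covariance of $(\vec r,\vec x)$ and $B={\rm diag}(c',c)$. Then $A+B$ is the covariance of $(\vec r-\vec r\,',\vec x-\vec x\,')$. Decomposing this Gaussian as in (\ref{chol}), with variances $C_t$ and $C_s$, we have $\det(A+B)=C_tC_s$ and
\begin{equation}
\label{IG2}
I_G=8\,(8\pi)^{3/4}\left(\frac{C_rC_xC_y\,c\,c'}{C_t^2\,C_s^2}\right)^{3/4}.
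\end{equation}

It remains to express ${\sf E}\ln I_G$ through observables, although the distribution of $C$ is unknown. This is possible because the shifts in (\ref{chol}) drop out of the orthogonal components. At fixed $C$ and $\vec r$, the vector $x_\perp$ is a centred two-dimensional Gaussian with variance $C_x$. At fixed $C$, $\vec r$ and $\vec x$, the component $y_\perp$ is a centred one-dimensional Gaussian with variance $C_y$. Averaging over $C$ with (\ref{mix}) and using (\ref{L}), we obtain the identities
\begin{equation}
\label{ident}
{\sf E}\ln C_r=\ln L_r^2,\qquad {\sf E}\ln C_x=\ln L_x^2,\qquad {\sf E}\ln C_y=\ln L_y^2 .
\end{equation}
In the same way, the geometric means of $c,c',C_t,C_s$ are $L_\varphi^2,L_\chi^2,L_t^2,L_s^2$. Inserting these identities into (\ref{jensen}), (\ref{IG1}) and (\ref{IG2}) proves (\ref{main}) and (\ref{main2}).

For Gaussian wave functions every step is an equality. Every $e_K$ with $K>0$ is the ground state of a nonrelativistic Hamiltonian with harmonic forces, and these are of Cornell type. The bounds therefore cannot be improved.

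Jensen's inequality, applied to the averages over $C$ and $c$, also relates the lengths in the denominator of (\ref{main}) to the usual moments:
\begin{equation}
\label{moments}
L_r^2\le\tfrac13\langle\vec r^{\;2}\rangle,\qquad L_r\le\sqrt{\pi/8}\,\langle|\vec r\,|\rangle,\qquad
L_s^2\le\tfrac12\langle x_\perp^2\rangle+\tfrac13\langle\vec x\,'^2\rangle .
\end{equation}
In particular,
\begin{equation}
\label{cube}
I(0)^2\ \ge\ 64\cdot3^{3/2}\,\frac{\Lambda^3}{\langle\vec r^{\;2}\rangle^{3/2}} .
\end{equation}
At fixed thickness, stretching a tetraquark lowers its rate at most by the third power of its length. The Gaussian diquark states used in \cite{ms} for the $a(980)$ and the $X(3872)$ saturate (\ref{main}). Their amplitudes are thus the minima over all Cornell-type ground states with the same $\Lambda/L_r$.

Some assumption on the sign of the forces is necessary. A hard core of arbitrarily small radius in $\vec r$ makes the contact amplitude vanish at any size.

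\subsection{Finite recoil momentum}
Suppose that $I(0)$ is finite, and insert (\ref{rep}) for the wave functions in (\ref{I}). The integrals over $\vec x$ and $\vec r$ leave a positive superposition of centred Gaussians in $\vec y$. Hence $I(\vec q)=\int dm(s)\,e^{-s\vec q^{\,2}/2}$ with a finite positive measure $m$. The form factor has no zeros, and Jensen's inequality gives for all $\vec q$
\begin{equation}
\label{recoil}
I(\vec q)\ge I(0)\,e^{-\vec q^{\,2}R_t^2/6},\qquad R_t^2=-6\,\frac{d\ln I}{d\vec q^{\,2}}\bigg|_{\vec q=0}.
\end{equation}
The Gaussian is again the case of equality. The transition radius $R_t$ is an additional input, needed only away from threshold.

\subsection{Fall-apart decay of the $X(3872)$}
For $X\to J/\psi\,\rho$ and $X\to J/\psi\,\omega$, the vector $\vec r$ joins the light quarks and $\vec x$ joins the charmed ones. In the diquark configuration $\kappa=1$. Reference \cite{ms} uses wave functions $\exp(-\rho^2/2\alpha^2)$ with $\alpha_D=0.6$ fm for the diquarks and $\alpha_\psi=0.5$ fm for the $J/\psi$. At large separation these correspond to
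\begin{equation}
L_x=\alpha_D,\qquad L_y=\alpha_D/2,\qquad L_\varphi^2=\alpha_\psi^2/2,\qquad L_s^2=L_x^2+L_\varphi^2,\qquad \Lambda=0.131\ \mbox{fm}.
\end{equation}
We adopt this value of $\Lambda$. The size bounds below are proportional to it.

The rates found in \cite{ms} are $5.2\,(g/0.2)^2$ MeV for $J/\psi\,\pi^+\pi^-$ from a pure isovector, and $1.4\,(g/0.2)^2$ MeV for $J/\psi\,\pi^+\pi^-\pi^0$ from a pure isoscalar, with $g=I(0)$. They assume a Gaussian recoil factor with $R_t=0.73$ fm. By (\ref{recoil}) they are lower bounds whenever $R_t$ does not exceed this value, which we assume.

The width limit available in 2006 required $g\lesssim0.2$. Equation (\ref{cube}) then gives $\langle\vec r^{\;2}\rangle^{1/2}\gtrsim2.6$ fm. The size estimate of \cite{ms} thus holds without their ansatz.

A recent line-shape analysis \cite{ji} finds a pole width of about $250$ keV, with branching fractions of about $5\%$ and $16\%$ for the two modes. For any isospin mixing angle these central values imply
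\begin{equation}
\label{data}
\left(\frac{g}{0.2}\right)^2\lesssim\frac{0.0125}{5.2}+\frac{0.040}{1.4},\qquad g\lesssim0.035 .
\end{equation}
From (\ref{main}) and (\ref{cube}) we obtain
\begin{equation}
\label{size}
L_r\gtrsim4.9\ \mbox{fm},\qquad \langle\vec r^{\;2}\rangle^{1/2}\gtrsim8.4\ \mbox{fm}.
\end{equation}

Confinement does not allow such a size. Label the constituents $c,q,\bar c,\bar q$ by $1,2,3,4$. Averaging the triangle inequalities for the paths $24$, $214$, $234$ and $2134$ gives
\begin{equation}
|\vec r\,|\le\tfrac12(r_{12}+r_{34})+\tfrac14(r_{13}+r_{14}+r_{23}+r_{24}).
\end{equation}
The right-hand side, multiplied by $\sigma$, is the confining potential in the state $\bar3\otimes3$. For the nonrelativistic Cornell Hamiltonian the virial theorem therefore gives $2\langle T\rangle\ge\sigma\langle|\vec r\,|\rangle$. With (\ref{main}) and (\ref{moments}),
\begin{equation}
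I(0)\ge8\left(\sqrt{\frac2\pi}\;\frac{\sigma\Lambda}{\langle T\rangle}\right)^{3/2}.
\end{equation}
For $\sigma=0.9$ GeV/fm, (\ref{data}) would require an internal kinetic energy $\langle T\rangle\gtrsim3.5$ GeV, almost the whole mass of the $X$.

The diquark configuration preferred in \cite{ms} is therefore incompatible with present data for all Cornell parameters with this string tension and thickness, provided the transition operator of \cite{ms} is used. This proviso matters. At the measured binding energy the same operator gives the molecule a width of order $2$ MeV \cite{ms}, so its normalization is also in question. The inequalities for $I$ do not depend on that normalization.

\section{Polyquark Baryons and General Attractive Forces}
For five or more constituents, or for forces such as string junctions, we do not have the representation (\ref{rep}). A bound can still be given in terms of second moments.

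Now let $x=(\vec x_1,\dots,\vec x_{N-3})$ be the relative coordinates of the spectators, with wave function $\varphi(x)$ in the final state. Write $(\vec w_i)=(x,\vec r)$, and let $(\vec k_i)=(p_x,\vec p_y)$ be the momenta conjugate to $(x,\vec y)$. We define two $(N-2)\times(N-2)$ matrices,
\begin{equation}
\Sigma_{ij}=\tfrac13\langle\vec w_i\cdot\vec w_j\rangle_\Psi+\tfrac13\langle\vec w_i\cdot\vec w_j\rangle_\varphi,\qquad
\Pi_{ij}=\tfrac13\langle\vec k_i\cdot\vec k_j\rangle_\Psi+\tfrac13\langle\vec k_i\cdot\vec k_j\rangle_\varphi ,
\end{equation}
where the $\varphi$ terms are present only for $i,j\le N-3$.

\emph{For all attractive forces and all $N\ge4$ the contact amplitude satisfies}
\begin{equation}
\label{general}
I(0)^2\ge\frac{\eta_D}{(\det\Sigma\,\det\Pi)^{3/2}},\qquad
\eta_D=\frac{\Gamma(D+1)}{\Gamma(\frac D2+1)\,\Gamma(\frac D2+2)}\left(\frac{j_{D/2}}{2D+2}\right)^{D},
\end{equation}
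\emph{where $D=3(N-2)$ and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.}

The proof is given in Appendix B. With $j_3=6.380$ and $j_{9/2}=8.183$ one finds $\eta_6>1/23$ for tetraquarks and $\eta_9>1/130$ for pentaquarks. Gaussians satisfy (\ref{general}) as an equality with $\eta_D$ replaced by $1$. The powers of the determinants are therefore optimal. We do not know the best constant.

Let two clusters of fixed size, one containing the annihilated quark and the other the antiquark, be separated by a large distance $d$. Then $\det\Sigma$ grows as $d^2$ while $\det\Pi$ stays bounded, and we recover the law $d^{-3}$.

Equation (\ref{general}) applies to pentaquarks made of two colour antitriplet pairs and an antiquark. Their pair potentials are $1/2$, $1/8$ or $1/4$ of the meson potential, and hence all attractive. The Pauli principle must allow a nodeless spatial wave function, so $P$-wave pentaquarks are not covered.

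For the $X(3872)$, (\ref{general}) gives a test which needs no thickness parameter. Suppose that the rms values of $\vec x$ and $\vec r$ are at most $1$ fm, and those of $\vec p_x$ and $\vec p_y$ at most $0.8$ and $0.6$ GeV. Take the $J/\psi$ wave function used above. Bounding each determinant by the product of its diagonal entries gives $\det\Sigma\le0.153$ fm$^4$ and $\det\Pi\le23.1$ fm$^{-4}$. Thus $I(0)>0.08$ for any attractive forces, and $g^2$ is more than five times the value in (\ref{data}).

\section{Conclusion}
We studied fall-apart amplitudes for the exact ground states of constituent quark Hamiltonians. The connection between a small width and a large size, found in \cite{ms} with trial functions, holds in the precise form given by (\ref{main}) and (\ref{general}).

I. For tetraquarks with forces of Cornell type:
\begin{itemize}
\item The wave function is a positive superposition of Gaussians. A single Gaussian minimizes the amplitude at given geometric-mean sizes, both for a local current and for the two-meson overlap.
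\item With the transition operator and thickness of \cite{ms}, a diquark $X(3872)$ would need a light-quark separation of about $8$ fm or more, which confinement does not allow.
\end{itemize}

II. For any number of quarks with attractive forces:
\begin{itemize}
\item The density of every relative vector is largest at zero, so no barrier forms.
\item At threshold the Gaussian rate is a lower bound up to the explicit factor $\eta_D$.
\end{itemize}

Excited states, mixing of colour or spin configurations, repulsive cores, and transition operators of indefinite sign lie outside these results. A polyquark which is narrower than the bounds permit must owe its width to an effect of this kind, or to a small colour-spin or kinematical factor.

\appendix
\section{The ground state as a positive superposition}
Let ${\cal G}$ be the $L^2$ closure of the finite positive combinations of the $e_K$ with $K>0$. Let ${\cal U}$ be the $L^2$ closure of the finite positive combinations of bounded, integrable, even, log-concave functions. Both are closed convex cones, and so contain convergent positive integrals of their elements. A bounded operator preserves such a cone if it maps the generators into it. We show that $\Psi\in{\cal G}$ for forces of Cornell type and $\Psi\in{\cal U}$ for attractive forces.

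We use two standard theorems. First, if $f$ is finite and continuous on $[0,\infty)$ and $f'$ is completely monotone, then $e^{-tf(\xi)}=\int e^{-s\xi}d\nu(s)$ for $t>0$, with a finite positive measure $\nu$ \cite{ssv}. Second, integrating a log-concave function over some of its variables gives a log-concave function (Pr\'ekopa's theorem \cite{bl}).

\subsection{The kinetic and potential factors}
Both forms of the kinetic energy of particle $i$ are functions of $\xi=\vec p_i^{\;2}$ with completely monotone derivative. Hence $e^{-tT}$ is a product of positive mixtures of the operators $e^{-s\vec p_i^{\,2}}$. Each of these is a convolution with a centred, possibly degenerate, Gaussian. It maps $e_K$ to a positive multiple of another such function, and it preserves evenness and log-concavity. Thus $e^{-tT}$ preserves both cones.

Suppose first that each $V_a$ is bounded below. For forces of Cornell type, (\ref{cornell}) says that $v$ has a completely monotone derivative as a function of $\xi=\vec u^{\,2}$. So $e^{-tV_a}$ is a positive mixture of the functions $e^{-s\vec u^{\,2}}$. Multiplication by one of these adds a positive semidefinite matrix to $K$, and ${\cal G}$ is preserved.

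For attractive forces we write
\begin{equation}
e^{-tV_a}=\int_0^\infty ds\;\theta(e^{-tV_a}-s).
\end{equation}
The range of $s$ is bounded, and the integrand is the indicator function of a symmetric convex set. It is even and log-concave, so ${\cal U}$ is preserved.

By the Trotter formula for form sums \cite{rs}, $e^{-tH}$ preserves the relevant cone.

\subsection{Singular potentials and the ground state}
If $V_a$ is not bounded below, we regularize it. For attractive forces we use $\max(V_a,-1/\epsilon)$, and for forces of Cornell type $v(\sqrt{\rho^2+\epsilon})$. The new potential is bounded below and lies in the same class.

It exceeds $V_a$ by at most a constant plus the negative part of $V_a$. In the Cornell case this follows from monotonicity for $\rho<1$ and from concavity in $\rho^2$ for $\rho\ge1$. The regularized quadratic forms therefore have the same domain as that of $H$, and they decrease to it as $\epsilon\to0$. By the monotone convergence theorem for forms \cite{rs} the semigroups converge strongly. Hence $e^{-tH}$ again preserves the cone.

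The semigroup also preserves positivity, so the ground state can be taken nonnegative. Let $E_0$ be its energy and $e_1$ the Gaussian with $K=1$, which belongs to both cones. The spectral theorem gives
\begin{equation}
e^{-t(H-E_0)}e_1\to\langle\Psi|e_1\rangle\,\Psi\qquad(t\to\infty).
\end{equation}
Since $\langle\Psi|e_1\rangle>0$, the function $\Psi$ belongs to the cone.

\subsection{The integral representation}
Let $f_l\to\Psi$ in $L^2$, where the $f_l$ are finite positive combinations of Gaussians. The product $e_Ke_1$ is a positive multiple of ${\cal N}_B$ with $B=(1+K)^{-1}$. Therefore
\begin{equation}
f_l\,e_1=\int d\nu_l(B)\,{\cal N}_B ,
\end{equation}
with positive measures $\nu_l$ on the compact set of symmetric matrices $0\le B\le1$. Their total masses $\langle f_l|e_1\rangle$ converge, so a subsequence converges weakly to a measure $\nu$.

The Fourier transform of ${\cal N}_B$ is continuous in $B$ on this set, and $f_le_1\to\Psi e_1$ in $L^1$. Comparing Fourier transforms gives the identity of measures
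\begin{equation}
\label{meas}
\Psi e_1\,dz=\int d\nu(B)\,{\cal N}_B ,
\end{equation}
where for singular $B$ the symbol ${\cal N}_B$ means the degenerate Gaussian measure.

A degenerate Gaussian is concentrated on configurations with linearly dependent $\vec z_1,\dots,\vec z_n$. For $n\le3$ these form a set of Lebesgue measure zero, to which the left-hand side of (\ref{meas}) gives no weight. So $\nu$ gives no weight to singular $B$. Dividing (\ref{meas}) by $e_1$ yields (\ref{rep}), with $K=B^{-1}-1\ge0$.

\section{The bound for general attractive forces}
We translate the final hadron by $X$ and allow a separation $\vec r$ of the pair. For $Z=(X,\vec r)\in\mathbb R^D$ we define a nonnegative function of $(x,\vec y)\in\mathbb R^D$,
\begin{equation}
h_Z(x,\vec y)=\varphi(x-X)\,\Psi(x,\vec y,\vec r),\qquad \ell(Z)=\|h_Z\|_1,\qquad W(Z)=\|h_Z\|_2^2 .
\end{equation}
The function $W$ is a probability density, and $\Sigma$ is its covariance matrix for each Cartesian component. Moreover,
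\begin{equation}
\tfrac13\int dZ\int dx\,d\vec y\;\nabla_ih_Z\cdot\nabla_jh_Z=\Pi_{ij}.
\end{equation}
The cross terms vanish in these two statements because $\int x\,\varphi^2=0$ and $\int\varphi\nabla\varphi=0$.

\subsection{The maximum of $\ell$}
Restrict the integral defining $\ell$ to $|\vec y\,|<b$, and convolve it in $\vec r$ with ${\cal N}_\epsilon$. Call the result $\ell_{b,\epsilon}(Z)$. If $\varphi$ and $\Psi$ are even and log-concave, so is $\ell_{b,\epsilon}$, and hence
\begin{equation}
\ell_{b,\epsilon}(Z)\le\ell_{b,\epsilon}(0).
\end{equation}
In addition, $\ell_{b,\epsilon}(0)$ increases as $\epsilon$ decreases, because the unsmeared function does not increase along rays.

Both statements are inequalities between $L^2$-continuous bilinear expressions in $\varphi$ and $\Psi$. They therefore hold throughout ${\cal U}$, and they persist as $b\to\infty$ by monotone convergence. The second statement shows that the limit defining $I(0)$ exists. The first then gives, as $\epsilon\to0$,
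\begin{equation}
\label{max}
\ell(Z)\le I(0)\quad\mbox{for almost all } Z .
\end{equation}
We may assume that $I(0)$ is finite.

\subsection{The Nash inequality}
Put $k=D/2$. We make separate linear changes of the variables $(x,\vec y)$ and $Z$, each of determinant one, such that $\Pi=\Pi_0\,1$ and $\Sigma=\Sigma_0\,1$. Then $\Pi_0^k=(\det\Pi)^{3/2}$ and $\Sigma_0^k=(\det\Sigma)^{3/2}$.

The sharp Nash inequality of Carlen and Loss \cite{cl} states that on $\mathbb R^D$
\begin{equation}
\|h\|_2^{2+2/k}\le{\cal C}\,\|h\|_1^{2/k}\,\|\nabla h\|_2^2,\qquad
(D\,{\cal C})^k=\frac{2^k(k+1)^{k+1}}{j_k^D\,\omega_D},
\end{equation}
where $\omega_D$ is the volume of the unit ball. Apply it to $h_Z$, use (\ref{max}), and integrate over $Z$:
\begin{equation}
\label{nash}
\int dZ\,W^{1+1/k}\le D\,{\cal C}\,\Pi_0\,I(0)^{2/k}.
\end{equation}

The left-hand side is bounded below by a known moment inequality \cite{lyz}, whose short proof we include. The density
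\begin{equation}
W_*=a\left(1-Z^2/R^2\right)_+^k,\qquad R^2=2(D+1)\Sigma_0,\qquad a=\frac{\Gamma(D+1)}{\Gamma(k+1)^2\,\omega_DR^D},
\end{equation}
has the same normalization and second moment as $W$. By convexity, and because $W-W_*\ge0$ for $|Z|>R$,
\begin{equation}
W^{1+1/k}-W_*^{1+1/k}\ge\left(1+\frac1k\right)a^{1/k}\left(1-\frac{Z^2}{R^2}\right)(W-W_*).
\end{equation}
The right-hand side integrates to zero. Hence
\begin{equation}
\int dZ\,W^{1+1/k}\ge\int dZ\,W_*^{1+1/k}=a^{1/k}\,\frac{k+1}{D+1}.
\end{equation}
Combining this with (\ref{nash}) and taking the $k$-th power gives
\begin{equation}
I(0)^2\ge\frac{a}{(D\,{\cal C}\,\Pi_0)^k}\left(\frac{k+1}{D+1}\right)^k=\frac{\eta_D}{(\Sigma_0\Pi_0)^k},
\end{equation}
which is (\ref{general}).

For Gaussian wave functions, $W(0)=(2\pi\Sigma_0)^{-k}$ and $\|h_0\|_1^2/\|h_0\|_2^2=(2\pi/\Pi_0)^k$. Their product is $I(0)^2=(\Sigma_0\Pi_0)^{-k}$, as stated in Section IV.

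\end{document}
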